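\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\SPoA}{\mathrm{SPoA}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Tight bounds on the curse of rationality\\ in sequential load balancing games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight bounds on the curse of rationality}
\institute{}
\maketitle

\begin{abstract}
How much efficiency is lost when selfish players look further ahead? We answer this question up to constant factors, for every depth $k$ of lookahead, in two classical load balancing games. Both answers are governed by the exponent $\alpha=(3-\sqrt5)/2\approx0.382$.

For the makespan on $m$ machines with restricted assignment, the sequential price of anarchy (SPoA) is $\Theta(\kappa^\alpha\log m/\log\kappa)$, where $\kappa=\min\{k+2,m\}$. For the total cost in singleton congestion games with $n$ players and affine latencies, it is $\Theta(\min\{k+1,n\}^\alpha)$. In particular, the worst subgame-perfect equilibria lose factors of $\Theta(m^\alpha)$ and $\Theta(n^\alpha)$, whereas myopic players lose only $\Theta(\log m)$ and $\Theta(1)$. For singleton congestion games, the previous bounds were $2+1/e$ and $n-1$.
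\end{abstract}

\section{Introduction}

Paes Leme, Syrgkanis and Tardos~\cite{PST} showed that several games have much better equilibria when the players move one after another. They introduced the \emph{sequential price of anarchy} (SPoA), the worst ratio between the cost of a subgame-perfect equilibrium (SPE) and the optimum. Foresight can also do harm. Chen and Xu~\cite{CX} studied $n$ jobs on $m$ unrelated machines, where each job anticipates only its next $k$ successors. They proved the upper bound $O(2^k\min\{mk,n\})$ and called the deterioration with $k$ a \emph{curse of rationality}. They gave no matching lower bound, so the true dependence on $k$ was left open. We determine this dependence in two standard classes of unrelated machine games.

\paragraph{Sequential load balancing games.}
In both classes, each job picks one machine from its own set of allowed machines and pays the final load of that machine. Under \emph{restricted assignment}, a job has the same processing time on all its allowed machines, and the social cost is the makespan. In an \emph{affine singleton congestion game}, the load of a machine is an affine function of its number of jobs, and the social cost is the sum of the players' costs.

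\paragraph{Price of anarchy with and without foresight.}
Without foresight these games are well understood. Under restricted assignment, greedy play has ratio $\Theta(\log m)$~\cite{ANR} and pure Nash equilibria have ratio $\Theta(\log m/\log\log m)$~\cite{AART}. In affine singleton congestion games both ratios are constant~\cite{CK,CFKKM}.

Much less was known about SPEs. For singleton games, de Jong and Uetz~\cite{dJU} gave an asymptotic lower bound of $2+1/e$ and an upper bound of $n-1$, which leaves open whether the SPoA is bounded. For restricted assignment we know of no earlier upper bound in terms of $m$ below the trivial bound $m$.

\paragraph{Our contributions.}
Let $\alpha=(3-\sqrt5)/2$, so that $\alpha(3-\alpha)=1$. We prove the following (see also Table~\ref{tab:results}).
\begin{enumerate}
\item Under restricted assignment, the SPoA with $k$-lookahead is $\Theta(\kappa^\alpha\log m/\log\kappa)$, where $\kappa=\min\{k+2,m\}$. Under perfect rationality it is $\Theta(m^\alpha)$. (Theorems~\ref{thm:maxub} and~\ref{thm:maxlb}.)
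\item In affine singleton congestion games, the SPoA with $k$-lookahead is $\Theta(\min\{k+1,n\}^\alpha)$. Under perfect rationality it is $\Theta(n^\alpha)$. (Theorems~\ref{thm:sumub} and~\ref{thm:sumlb}.)
\item Both lower bounds hold for unit jobs on machines of equal speed, in instances where every job could have a machine to itself.
\end{enumerate}

\begin{table}[tb]
\centering
\caption{Worst-case ratios, with $\kappa=\min\{k+2,m\}$. New results carry a ``$*$''.}
\label{tab:results}
\begin{tabular}{c|c|c}
\hline
 & Restricted assignment & Affine singleton games\\
 & (makespan) & (total cost)\\
\hline
Pure Nash equilibria & $\Theta(\log m/\log\log m)$ & $5/2$\\
Greedy ($0$-lookahead) & $\Theta(\log m)$ & $\Theta(1)$\\
$k$-lookahead & $\Theta(\kappa^\alpha\log m/\log\kappa)$ $^*$ & $\Theta(\min\{k+1,n\}^\alpha)$ $^*$\\
Perfect rationality & $\Theta(m^\alpha)$ $^*$ & $\Theta(n^\alpha)$ $^*$\\
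\hline
\end{tabular}
\end{table}

Informally, the exponent arises as follows. Let $F(r)$ be the largest cost with which $r$ unit jobs can credibly threaten a predecessor. To make a job on an empty machine pay $K$, about $K$ jobs must join it. They are willing to do so once about $K$ alternative machines have been filled almost to height $K$, which uses up $K^2$ further jobs. Those jobs need a threat of their own, and it can be lower by about $F(K)$. Thus $r\approx K^2\cdot K/F(K)$ for $K=F(r)$. A power law $F(r)=r^\alpha$ satisfies this relation when $\alpha(3-\alpha)=1$.

\paragraph{Further related work.}
On identical machines without restrictions the SPoA is at most $2-1/m$~\cite{HY}. On unrelated machines, Bil\`o et al.~\cite{BFMM} proved the bounds $2^{\Omega(\sqrt n)}$ and $2^n$, and Chen et al.~\cite{CGMMP} proved a lower bound of $\Omega(n)$ for two machines. Correa et al.~\cite{CJKU} proved a lower bound of $\Omega(\sqrt n)$ for affine network congestion games, where a strategy contains many resources. Limited lookahead was studied by Mirrokni, Thain and Vetta~\cite{MTV}. The notion used here is that of Groenland and Sch\"afer~\cite{GS}, indexed as in~\cite{CX}.

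As usual, the SPoA refers to the worst equilibrium. Our lower bounds break ties so as to punish a deviating player, an idea also used in~\cite{CJKU,CGMMP}. For SPEs of unweighted singleton games, ties are indispensable: Milchtaich~\cite{Mil} showed that some SPE outcome is always a Nash equilibrium. Our upper bounds hold for all ways of breaking ties.

\section{Preliminaries}

\paragraph{Sequential scheduling games.}
There are jobs $[n]=\{1,\dots,n\}$ and a set $M$ of machines, possibly with initial loads. Job $j$ has a nonempty set $A_j\subseteq M$ of allowed machines and a processing time $p_{i,j}\ge0$ for each $i\in A_j$. The jobs choose machines in the order $1,\dots,n$. A \emph{node} $h$ is a history of choices, and $D_i(h)$ is the load of machine $i$ at $h$. Each job pays the final load $L_i$ of its machine. An SPE prescribes at each non-leaf node a choice that minimizes the mover's cost, given that its successors follow the prescription.

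Under \emph{restricted assignment}, the initial loads are zero and $p_{i,j}=w_j>0$. In an \emph{affine singleton congestion game}, machine $i$ has latency $f_i(x)=a_ix+b_i$ with $a_i,b_i\ge0$. Equivalently, its initial load is $b_i$ and $p_{i,j}=a_i$.

\paragraph{Players with $k$-lookahead.}
The \emph{truncated game} of job $j$ consists of the jobs $j,\dots,\min\{j+k,n\}$, starting from the loads that $j$ observes. In a \emph{$k$-lookahead outcome}, every job makes the first move of some SPE of its truncated game. For $k=\infty$ we use this term for SPE outcomes. Every SPE outcome is a $k$-lookahead outcome when $k\ge n-1$.

\paragraph{Inefficiency of equilibria.}
Let $\SPoA^{\max}_k(m)$ be the supremum of the ratio between the makespan of a $k$-lookahead outcome and the optimal makespan, over restricted assignment instances with at most $m$ machines. Let $\SPoA^{\mathrm{sum}}_k(n)$ be the corresponding supremum for the total cost, over affine singleton congestion games with at most $n$ players. Throughout, $m\ge2$, $k\in\{0,1,\dots,\infty\}$, and all hidden constants are absolute.

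\paragraph{Constructing equilibria.}
A job is \emph{deterred} in a play if, for each other allowed machine, the subgame after it moves there has an SPE in which it pays at least as much as in the play. Backward induction gives three facts.
\begin{description}
\item[(E1)] Suppose a play consists of moves of deterred jobs, followed by an SPE outcome of the remaining subgame. Then the play is an SPE outcome.
\item[(E2)] If every subgame at some fixed depth has an SPE whose final loads have a given property, then so does the whole game.
\item[(E3)] If the jobs form groups whose allowed machines are disjoint, then SPEs of the groups combine into an SPE.
\end{description}
Adding the same constant to all initial loads does not change the SPEs.

\section{Players with $k$-lookahead: upper bounds}\label{sec:ub}

Both upper bounds rest on one lemma about SPEs (Lemma~\ref{lem:key}). It applies to sets of machines that have room for all the jobs that may use them.

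\paragraph{Additional notation.}
Give each job a weight $w_j>0$ and each machine a capacity $s_i\ge1$, and write $s(X)=\sum_{i\in X}s_i$. Under restricted assignment we will take $s_i=1$. Job $j$ \emph{meets} $V\subseteq M$ if $A_j\cap V\neq\emptyset$. For $X\subseteq V$, let
\[
w_V(X)=\sum_{j:\ \emptyset\ne A_j\cap V\subseteq X}w_j .
\]
We call $V$ \emph{$\Lambda$-sparse} if
\begin{itemize}
\item $w_j\le\Lambda$ and $p_{i,j}\le w_j/s_i$ whenever $i\in A_j\cap V$, and
\item $w_V(X)\le\Lambda s(X)$ for all $X\subseteq V$.
\end{itemize}
A standard supermodularity argument (cf.~\cite{Top}) lets us delete machines from a sparse set.

\begin{lemma}\label{lem:closure}
Let $V$ be $\Lambda$-sparse. There is an inclusion-preserving map $\cl_V$ on the subsets of $V$ such that $U\subseteq\cl_V(U)$, $s(\cl_V(U))\le2s(U)$, and $V\setminus\cl_V(U)$ is $2\Lambda$-sparse.
\end{lemma}
\begin{proof}
The function $\phi(X)=w_V(X)-2\Lambda s(X)$ is supermodular. Hence its maximizers over $U\subseteq X\subseteq V$ are closed under union. Let $Z=\cl_V(U)$ be the largest one. The size bound follows from
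\[
-2\Lambda s(U)\le\phi(U)\le\phi(Z)\le-\Lambda s(Z).
\]
For $X\subseteq V\setminus Z$ we have $\phi(Z\cup X)\le\phi(Z)$, and so $w_{V\setminus Z}(X)=w_V(Z\cup X)-w_V(Z)\le2\Lambda s(X)$.

Finally, let $U\subseteq U'$ and $Z'=\cl_V(U')$. Since $U\subseteq Z\cap Z'$, we have $\phi(Z\cup Z')\ge\phi(Z')+\phi(Z)-\phi(Z\cap Z')\ge\phi(Z')$. Thus $Z\subseteq Z'$.
\qed
\end{proof}

Fix a game and an SPE $\pi$. For a non-leaf node $x$, let $c(x)$ be the cost of its mover when $\pi$ is followed from $x$. The node is \emph{$T$-high} if $c(x)>T$. It \emph{meets} $V$ if its mover does, and its weight is that of its mover.

A \emph{$T$-path} from $h$ runs from $h$ to a leaf and follows $\pi$ at every node that is not $T$-high. At $T$-high nodes any allowed move may be made. Define
\[
\mu(h,V,T)=\max_{T\text{-paths }P\text{ from }h}\ \bigl(\text{total weight of the $T$-high nodes of $P$ that meet $V$}\bigr).
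\]
For $T'\ge T$, every $T'$-path is a $T$-path, so $\mu$ is nonincreasing in $T$. Put
\[
F(r)=10^5r^\alpha .
\]

\begin{lemma}\label{lem:key}
Let $V$ be $\Lambda$-sparse, let $D_i(h)\le T$ for all $i\in V$, and let $r\ge0$. If $\mu(h,V,T)\le\Lambda r$, then $\mu(h,V,T+\Lambda F(r))=0$.
\end{lemma}
\begin{proof}
We use induction on $\lceil r\rceil$. After scaling times and weights, we may assume $\Lambda=1$. Let $\mathcal R$ be the set of nodes on $T$-paths from $h$. For every $g\in\mathcal R$,
\begin{equation}\label{eq:excess}
\sum_{i\in V}s_i\max\{D_i(g)-T,0\}\le r .
\end{equation}
Indeed, the sum is zero at $h$. A move of job $j$ increases it by at most $w_j$, and only if $j$ joins a machine of $V$ whose load then exceeds $T$. Such a move is made at a $T$-high node, since it either departs from $\pi$ or follows $\pi$ at a cost above $T$.

If $g\in\mathcal R$ is $T$-high and meets $V$, its mover can choose a machine of $V$, and following $\pi$ afterwards completes a $T$-path. So \eqref{eq:excess} gives $c(g)\le T+r$. This proves the lemma when $r\le F(r)$.

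Now assume $r^{1-\alpha}>10^5$ and set $K=16r^\alpha$, so that $16\le K\le r/16^3$. For $g\in\mathcal R$ define
\[
U(g)=\{i\in V:D_i(g)>T+K\},\qquad Z(g)=\cl_V(U(g)),\qquad W(g)=V\setminus Z(g).
\]
The sets $U(g)$ and $Z(g)$ only grow along a path. By \eqref{eq:excess} and Lemma~\ref{lem:closure}, $s(Z(g))\le2r/K$ and $W(g)$ is $2$-sparse. Define the budget
\[
B(g)=T+6K+4F(K)+\frac{8F(K)}{K}\Bigl(\frac{2r}{K}-s(Z(g))\Bigr).
\]
We claim that
\begin{equation}\label{eq:claim}
\mu(g,W(g),B(g))=0\qquad\text{for all }g\in\mathcal R .
\end{equation}
The lemma follows from the claim. At the root, $Z(h)=\emptyset$ and $W(h)=V$. Using $1+\alpha(\alpha-2)=\alpha$ and $1/3<\alpha<1/2$, we get
\[
B(h)-T=6K+4F(K)+\frac{16rF(K)}{K^2}\le\Bigl(\frac12+\frac14+16^{\alpha-1}\Bigr)F(r)\le F(r).
\]

We prove \eqref{eq:claim} by a second induction, from the leaves upwards. It is trivial at a leaf. Fix $g$, and write $W=W(g)$ and $\beta=B(g)-4F(K)\ge T+6K$. All nodes on $\beta$-paths from $g$ lie in $\mathcal R$. Call such a node $x$ \emph{early} if $s(U(x)\cap W)<K$, and \emph{late} otherwise. On a $\beta$-path $P$ from $g$, the early nodes form a nonempty initial segment. Let $g^-$ be the last of them and put
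\[
Y_P=\cl_W(U(g^-)\cap W).
\]
Then $s(Y_P)\le2K$, so $w_W(Y_P)\le4K$, and $W\setminus Y_P$ is $4$-sparse. We show that
\begin{equation}\label{eq:confined}
A_j\cap W\subseteq Y_P\quad\text{for the mover $j$ at every $\beta$-high node of $P$.}
\end{equation}

\paragraph{Case 1: late nodes.}
Let $g'$ be the first late node of $P$. Put $W'=W\setminus Y_P$ and $d=s(Z(g'))-s(Z(g))$. Since $Z(g')\setminus Z(g)$ contains $U(g')\cap W$, we have $K\le d\le2r/K$.

By \eqref{eq:claim} for $g'$, no $B(g')$-high node on a $B(g')$-path from $g'$ meets $W(g')$. If such a node meets $W'$, its mover $j$ therefore satisfies $\emptyset\ne A_j\cap W\subseteq Z(g')\setminus Z(g)$. As $W$ is $2$-sparse,
\[
\mu(g',W',B(g'))\le2d .
\]
The node $g'$ is one move after $g^-$, so its loads on $W'$ are at most $T+K+1\le B(g')$. We apply the lemma inductively, with $\Lambda=4$ and parameter $d/2\le r/2$. It gives $\mu(g',W',B(g')+4F(d/2))=0$. Since $F(d/2)\le F(d)\le F(K)d/K$,
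\[
B(g')+4F(d/2)\le B(g)-\frac{8F(K)d}{K}+\frac{4F(K)d}{K}\le\beta .
\]
Thus $\mu(g',W',\beta)=0$, which proves \eqref{eq:confined} for the late nodes of every $\beta$-path from $g$.

\paragraph{Case 2: early nodes.}
It suffices to show $A_j\cap W\subseteq U(x)$ for each early $\beta$-high node $x$ with mover $j$. Suppose this fails. Take a deepest counterexample $x$ among all $\beta$-paths from $g$, and a machine $i\in(A_j\cap W)\setminus U(x)$. Let $j$ move to $i$, and follow $\pi$ afterwards. This gives a $\beta$-path $Q$ from $g$. Since $\pi$ is an SPE, the final load of $i$ on $Q$ is at least $c(x)>\beta$.

Every later job that joins $i$ on $Q$ pays this load, so it moves at a $\beta$-high node. It satisfies \eqref{eq:confined} for $Q$, by Case~1 or by the choice of $x$. These jobs therefore weigh at most $w_W(Y_Q)\le4K$ in total. Hence the final load of $i$ is at most $(T+K)+1+4K\le\beta$, a contradiction.

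\medskip
By \eqref{eq:confined}, $\mu(g,W,\beta)\le4K$. The loads on $W$ at $g$ are at most $T+K\le\beta$. We apply the lemma inductively once more, with $\Lambda=2$ and parameter $2K\le r/2$, and obtain $\mu(g,W,\beta+2F(2K))=0$. Since $2F(2K)\le4F(K)$, this proves \eqref{eq:claim}.
\qed
\end{proof}

We next pass from SPEs to lookahead outcomes. In a given outcome, let $y_j$ be the load of the machine of job $j$ immediately after $j$ joins it.

\begin{lemma}\label{lem:tail}
Let $V$ be $\Lambda$-sparse, and suppose the jobs of each truncated game weigh at most $\Lambda\kappa$ in total. In a $k$-lookahead outcome, let $U=\{i\in V:L_i>T\}$. Then the jobs that meet $V$ and have $y_j>T+2\Lambda F(\kappa)$ weigh at most $2\Lambda s(U)$ in total.
\end{lemma}
\begin{proof}
The set $W=V\setminus\cl_V(U)$ is $2\Lambda$-sparse in every truncated game, and its loads never exceed $T$ in the actual play. Suppose $j$ meets $W$. Apply Lemma~\ref{lem:key} to $W$ and the SPE that $j$ uses in its truncated game. It shows that $j$ anticipates a cost of at most $T+2\Lambda F(\kappa)$, and $y_j$ is at most that cost. So the jobs in the statement meet $V$ but not $W$. They weigh at most $w_V(\cl_V(U))\le2\Lambda s(U)$.
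\qed
\end{proof}

\begin{theorem}\label{thm:maxub}
$\SPoA^{\max}_k(m)=O(\kappa^\alpha\log m/\log\kappa)$, where $\kappa=\min\{k+2,m\}$.
\end{theorem}
\begin{proof}
Scale the optimal makespan to $1$ and take $s_i=1$. Then $M$ is $1$-sparse, and each truncated game has total weight at most $\kappa$. Let $u(T)$ be the number of machines with final load above $T$, and put $E=2F(\kappa)$. On a machine with final load above $T+E+2\kappa^\alpha$, the jobs with $y_j>T+E$ weigh more than $2\kappa^\alpha$. Lemma~\ref{lem:tail} thus gives
\[
u(T+E+2\kappa^\alpha)\le u(T)/\kappa^\alpha .
\]
Starting from $u(0)\le m$, we reach zero after $\lfloor\log m/(\alpha\log\kappa)\rfloor+1$ steps, each of length $O(\kappa^\alpha)$.
\qed
\end{proof}

\begin{theorem}\label{thm:sumub}
$\SPoA^{\mathrm{sum}}_k(n)=O(\min\{k+1,n\}^\alpha)$.
\end{theorem}
\begin{proof}
Put $\theta=2F(\min\{k+1,n\})$. Fix an optimal schedule, of total cost $OPT$, in which machine $i$ has $n_i$ jobs and job $j$ pays $c_j^*$. Draw an arc $i\to i'$ if a job on $i$ in this schedule is allowed on $i'$. For $\lambda>0$, let $V$ be the set of machines with a path, possibly of length zero, to a machine $i_0$ with $n_{i_0}\ge1$ and $f_{i_0}(n_{i_0})\le\lambda/3$.

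Every $i\in V$ has $n_i\ge1$. Shifting jobs along a path from $i$ to $i_0$ cannot reduce the total cost, so
\[
f_i(n_i)\le a_i(2n_i-1)+b_i\le a_{i_0}(2n_{i_0}+1)+b_{i_0}\le\lambda .
\]
Moreover, the optimal machine of every job that meets $V$ lies in $V$. Hence $V$ is $\lambda$-sparse for the weights $w_j=\lambda$ and the capacities $s_i=\max\{n_i,1\}$.

Consider a $k$-lookahead outcome. Let $H(t)=|\{j:y_j>t\}|$ and $H^*(t)=|\{j:c_j^*>t\}|$. Put $T=\theta\lambda$ and $U=\{i\in V:L_i>T\}$. Every job with $c_j^*\le\lambda/3$ meets $V$, so Lemma~\ref{lem:tail} gives
\[
H(2T)\le H^*(\lambda/3)+2s(U).
\]
The load of a machine $i\in U$ starts at $b_i\le T/2$ and exceeds $T$ after steps of size at most $\lambda/s_i$. So at least $\theta s_i/2$ of its jobs have $y_j>T/2$. Consequently, for every $T>0$,
\[
H(2T)\le H^*\Bigl(\frac{T}{3\theta}\Bigr)+\frac4\theta H(T/2).
\]
Integrating over $T>0$ yields $\frac12\sum_jy_j\le3\theta\,OPT+\frac8\theta\sum_jy_j$. As $\theta\ge32$, we get $\sum_jy_j\le12\theta\,OPT$. Finally, $xf_i(x)\le2\sum_{t=1}^xf_i(t)$, so the total cost is at most $2\sum_jy_j\le24\theta\,OPT$.
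\qed
\end{proof}

\section{Players with $k$-lookahead: lower bounds}\label{sec:lb}

This section builds games that match both upper bounds. All processing times are $1$, and all initial loads are integers, possibly negative. A job that pays $1$, and moves when all loads are nonnegative, is automatically deterred.

We first need well-behaved equilibria for arbitrary initial loads $\mathbf D$. Call a schedule \emph{balanced for $\mathbf D$} if it minimizes the potential $\sum_iL_i(L_i+1)/2$. Let $\mathbf e_i$ denote the $i$th unit vector. Part~(a) below is an augmenting path argument familiar from semi-matchings~\cite{HLLT}, and part~(b) is close in spirit to~\cite{Mil}.

\begin{lemma}\label{lem:balanced}
\emph{(a)} Let $\mathbf L$ be the load vector of a schedule balanced for $\mathbf D$, and let $i$ be a machine. Some schedule balanced for $\mathbf D+\mathbf e_i$ has load vector $\mathbf L+\mathbf e_{i'}$, where $i'=i$ or $L_{i'}<L_i$.

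\emph{(b)} Every balanced schedule is an SPE outcome.
\end{lemma}
\begin{proof}
(a) Let $\sigma$ be the given schedule. Among the schedules balanced for $\mathbf D+\mathbf e_i$, choose $\sigma'$ to agree with $\sigma$ on as many jobs as possible, and let $\mathbf L'$ be its load vector. Draw an arc $\sigma_j\to\sigma'_j$ for each job on which they differ.

Suppose $L'_u<L_u$. Then $u$ has more outgoing than incoming arcs. So there is a path from $u$ to a machine $v$ with more incoming than outgoing arcs, and $L'_v>L_v$. Moving the jobs of this path forwards in $\sigma$ changes the potential by $L_v+1-L_u\ge0$. Moving them backwards in $\sigma'$ changes it by $L'_u+1-L'_v\le L_u-L_v-1\le0$. This contradicts the choice of $\sigma'$.

Hence $\mathbf L'=\mathbf L+\mathbf e_{i'}$ for some $i'$. Comparing with $\sigma$ gives $L_{i'}\le L_i$. In case of equality, $\sigma$ itself is balanced for $\mathbf D+\mathbf e_i$, and we take $i'=i$.

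(b) We use induction on the number of jobs. Let the first job be on $u$ in a balanced schedule with loads $\mathbf L$. The rest of the schedule is balanced for $\mathbf D+\mathbf e_u$, so by (E1) it suffices to deter the first job. Let $\Phi(\cdot)$ be the minimum potential achievable by the other jobs, as a function of the initial loads. For each machine $i$ allowed for the first job,
\[
\Phi(\mathbf D+\mathbf e_i)\ge\Phi(\mathbf D+\mathbf e_u)\ge\Phi(\mathbf D)+L_u .
\]
Take a schedule of the other jobs that is balanced for $\mathbf D$, with loads $\mathbf L^0$, and apply (a). In the resulting schedule, machine $i$ has load at least
\[
L^0_{i'}+1=\Phi(\mathbf D+\mathbf e_i)-\Phi(\mathbf D)\ge L_u .
\]
By induction, this schedule is an SPE outcome after the first job moves to $i$.
\qed
\end{proof}

Our building block can push any one of its machines above all the others, once the loads have been prepared.

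\begin{definition}
For integers $K,\delta\ge1$, a \emph{$(K,\delta)$-gadget} is a sequence of unit jobs on a set $X$ of machines such that, for every $u\in X$:
\begin{description}
\item[(G1)] The jobs can be placed on distinct allowed machines of $X\setminus\{u\}$.
\item[(G2)] For every $t\in[K]$ there are initial loads with $D_u=1$ and $0\le D_i\le t$ for all $i$, from which some SPE ends with $L_u\ge t+\delta$ and $L_i\le t$ for all $i\ne u$.
\end{description}
The gadget is \emph{uniform} if one can always take $D_i=t-1$ for all $i\neq u$.
\end{definition}

The main step increases the margin $\delta$.

\begin{lemma}\label{lem:amplify}
Let $\delta'\le\delta$, and take a $(\delta,\delta')$-gadget with $m'$ machines and at most $m'/2$ jobs. Let $K\ge6m'\delta^2/\delta'$ and $q\ge8K/m'$ be integers. Form a game from $q$ disjoint copies of the gadget, preceded by $2K$ jobs that are allowed on all machines. This game is a uniform $(K,\delta)$-gadget.
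\end{lemma}
\begin{proof}
Call the copies \emph{clusters}, their jobs \emph{local}, and the $2K$ new jobs \emph{global}. For (G1), place the local jobs using (G1) in each cluster. At least $qm'/2-1\ge2K$ machines other than $u$ remain for the global jobs.

For (G2), fix $u$ and $t$, and subtract $t-1$ from all loads. Machine $u$ then starts at $2-t$, and all other machines start at $0$. We need an SPE that ends with $L_u\ge\delta+1$ and all other loads at most $1$. Define the levels
\[
\ell_o=\max\{1,\ \delta+1-(o-1)\delta'\},\qquad o=1,\dots,S,\qquad S=\lceil\delta/\delta'\rceil+1 .
\]
Then $\ell_1=\delta+1$, $\ell_S=1$, and $Sm'(\delta+1)\le6m'\delta^2/\delta'\le K$.

At a node, a cluster is \emph{open} if it contains $u$ or a global job, and \emph{closed} otherwise. A node is \emph{regular} if no local job has moved, at most $S$ clusters are open, and no load exceeds $\delta+1$. Fewer than $Sm'(\delta+1)+K\le2K$ jobs have moved at such a node. So at every regular node the mover is a global job.

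\medskip\noindent\emph{Claim.} Suppose the mover at a regular node with $o$ open clusters chooses any machine $v$. Then the resulting subgame has an SPE with $L_v\ge\ell_o$.
\medskip

We prove the claim by induction, starting from the deepest regular nodes. There is nothing to prove if the load of $v$ after the move is at least $\ell_o$, so assume it is smaller. Let $O$ be the set of machines in the clusters that were open before the move.

If $v\in O$, put $\ell=\ell_o$. If $v\notin O$, then $v$ has load $1<\ell_o$, so $o<S$, and we put $\ell=\ell_{o+1}\le\delta$. In both cases the new node is regular, and $\ell$ is the level for its number of open clusters. We construct the rest of the play in three steps.

\paragraph{Step 1: the new cluster.}
This step is taken only if $v\notin O$. Apply (G2) to the cluster of $v$, with target $v$ and parameter $\ell$. Send the next global jobs into this cluster to create the required initial loads. Its local jobs will play the SPE given by (G2). Then $v$ ends with load at least $\ell+\delta'\ge\ell_o$. None of the jobs sent in this step goes to $v$, so each pays at most $\ell$.

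\paragraph{Step 2: the old clusters.}
Maintain a schedule of the local jobs of $O$ that is balanced for the current loads on $O$, and let $\bar{\mathbf L}$ be its load vector. While $\bar L_u<1$, send the next global job to $u$. Then, if $v\in O$, send global jobs to $v$ while $\bar L_v<\ell$. After each job, update the schedule by Lemma~\ref{lem:balanced}(a).

Each update raises by one a coordinate of $\bar{\mathbf L}$ that was below $\ell$. Hence every machine $i$ that receives a job in this step ends with $\bar L_i\le\ell$. The local jobs of $O$ will play the final balanced schedule, which is an SPE outcome by Lemma~\ref{lem:balanced}(b). So the jobs sent in this step pay at most $\ell$, and $L_v\ge\ell_o$ if $v\in O$.

All nodes in Steps 1 and 2 are regular and have the same open clusters. In particular, the global jobs do not run out. By the induction hypothesis, all jobs sent in these steps are deterred.

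\paragraph{Step 3: the closed clusters.}
The closed clusters contain at least $qm'-Sm'\ge7K$ machines. Place their local jobs on distinct machines by (G1). At least half of the machines remain unused, and we send the remaining global jobs to distinct unused ones. All these jobs pay $1$. In particular, the local jobs of each closed cluster play an SPE outcome.

A global job of this step cannot gain by moving to a machine other than $u$, since those loads are nonnegative. Suppose it moves to $u$. Whatever the later global jobs do, the loads on $O$ are at least those at the end of Step~2. By repeated use of Lemma~\ref{lem:balanced}(a), the local jobs of $O$ then have a balanced schedule with $L_u\ge1$. Lemma~\ref{lem:balanced}(b), (E3) and (E2) give an SPE in which the deviator pays at least $1$. So the global jobs of this step are deterred too. By (E3) and (E1), the play is an SPE outcome, which proves the claim.

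\medskip
To finish, start at the root and send global jobs to $u$ until its load is $\delta+1$. Place all other jobs on distinct machines other than $u$, using (G1). The jobs on $u$ move at regular nodes with one open cluster and pay $\ell_1$, so the claim deters them. Every other job pays $1$ and moves when all loads are nonnegative. By (E1), this play is the required SPE outcome.
\qed
\end{proof}

We iterate this construction. The parameter $z$ below keeps the number of jobs per machine from accumulating over the levels of the recursion.

\begin{lemma}\label{lem:gadget}
Let $\epsilon=1/480$, let $K\ge1$ and $z\ge2$ be integers, and put $\delta=\lceil\epsilon K^\alpha/z\rceil$. There is a $(K,\delta)$-gadget with $zK\le|X|\le5zK$ and at most $|X|/z$ jobs. It is uniform if $\delta\ge2$.
\end{lemma}
\begin{proof}
We use induction on $K$, for all $z$ at once. If $\delta=1$, take $zK$ machines and $K$ jobs that are allowed everywhere. Property (G1) is clear. For (G2), give load $t-1$ to $K-t$ machines other than $u$, and load $t$ to the remaining machines other than $u$. Put $t$ jobs on $u$ and one job on each of those $K-t$ machines. Then $u$ has load $t+1$ and all other machines have load $t$. This schedule is balanced, so it is an SPE outcome.

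If $\delta\ge2$, then $\delta\le2\epsilon K^\alpha/z<K$. The induction hypothesis for $\delta$ and $2z$ gives a $(\delta,\delta')$-gadget with $m'\le10z\delta$ machines and at most $m'/(2z)$ jobs, where $\epsilon\delta^\alpha/(2z)\le\delta'\le\delta$. Since $\alpha(3-\alpha)=1$ and $3-\alpha\ge2$,
\[
\frac{6m'\delta^2}{\delta'}\le\frac{120z^2}{\epsilon}\,\delta^{3-\alpha}\le\frac{120z^2}{\epsilon}\Bigl(\frac{2\epsilon}{z}\Bigr)^2K=K .
\]
In particular $m'\le K$. Apply Lemma~\ref{lem:amplify} with $q=\lceil4zK/m'\rceil$. Then $4zK\le|X|\le5zK$, and there are at most $|X|/(2z)+2K\le|X|/z$ jobs.
\qed
\end{proof}

The threat of a gadget can now force jobs to crowd together.

\begin{lemma}\label{lem:block}
For every integer $\kappa\ge2$ there are an integer $G=\Omega(\kappa^\alpha)$ and a game, called a \emph{block}, with at most $\kappa$ machines and at most $\kappa-1$ unit jobs. It has a nonempty set of machines, called \emph{sinks}, such that:
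\begin{enumerate}
\item the jobs can be placed on distinct allowed machines that are not sinks;
\item from equal initial loads, some SPE puts exactly $G$ jobs on each sink, and at least a $1/22$ fraction of all jobs on sinks.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take the initial loads to be zero. Put $K=\lfloor\kappa/21\rfloor$ and $\delta=\lceil\epsilon K^\alpha/2\rceil$. If $\delta\le1$, then $\kappa$ is bounded by a constant. In that case take $G=1$ and a single job allowed on two machines, one of which is a sink.

Otherwise put $G=\delta+1\le K$, and take two copies of the uniform gadget of Lemma~\ref{lem:gadget} with $z=2$. In each copy, fix a placement of its jobs on distinct machines. This leaves at least $K$ spare machines per copy. Add $\lfloor K/G\rfloor$ sinks, and $G$ new jobs for each sink. The new jobs move first. Each is allowed on its sink and on one spare machine in each copy, and different new jobs get different spare machines. There are at most $21K$ machines and at most $11K$ jobs, of which at least $K/2$ are new. The first property is clear.

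Let the new jobs choose their sinks, and let the other jobs follow the fixed placements. The latter pay $1$, so we only need to deter the new jobs, which pay $G$. Suppose one of them moves to its spare machine $u$ in one copy. Let the later new jobs take their spare machines in the other copy, and let that copy follow its fixed placement. All these jobs pay $1$ and are deterred. The first copy starts with load $1$ on $u$ and $0$ elsewhere. By (G2) with $t=1$, it has an SPE with $L_u\ge1+\delta=G$. Facts (E3) and (E1) complete the proof.
\qed
\end{proof}

For the makespan we stack blocks in rounds, in the manner of the halving construction of Azar, Naor and Rom~\cite{ANR}.

\begin{theorem}\label{thm:maxlb}
$\SPoA^{\max}_k(m)=\Omega(\kappa^\alpha\log m/\log\kappa)$, where $\kappa=\min\{k+2,m\}$, even for unit jobs.
\end{theorem}
\begin{proof}
Take the block for $\kappa$. It has $x\le\kappa$ machines and at most $k+1$ jobs. Let $R=\max\{1,\lfloor\log_\kappa m\rfloor-1\}$, so that $R\ge\frac13\log_\kappa m$.

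Start with $x^R$ active machines. In round $r=1,\dots,R$, split the active machines into $x^{R-r}$ groups of size $x$, and release one block on each group, one block after another. One sink from each block stays active for the next round. Between consecutive rounds, insert $k$ dummy jobs, each allowed only on a new machine of its own.

If $R=1$, this uses $x\le m$ machines. If $R\ge2$, then $\kappa=k+2$, and it uses at most $\kappa^R+(R-1)\kappa\le\kappa^{R+1}\le m$ machines. Every machine is a non-sink machine of at most one block, so the optimal makespan is $1$.

A job in a block sees all the remaining jobs of that block. Because of the dummy jobs, every other job that it sees uses machines outside the block. By (E3), playing the SPE of Lemma~\ref{lem:block} in each block is therefore a $k$-lookahead outcome, provided each block starts from equal loads. This holds by induction, since all active machines have load $rG$ after round $r$. The makespan is at least $RG$.
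\qed
\end{proof}

\begin{theorem}\label{thm:sumlb}
$\SPoA^{\mathrm{sum}}_k(n)=\Omega(\min\{k+1,n\}^\alpha)$, even if every machine has latency $f(x)=x$.
\end{theorem}
\begin{proof}
Take the block for $\min\{k+1,n\}+1$. It has $n'\le\min\{k+1,n\}$ jobs, so its SPE outcome is a $k$-lookahead outcome. The total cost of this outcome is at least $Gn'/22$, and the optimum is $n'$.
\qed
\end{proof}

\section{Conclusion}

In both load balancing models, the worst-case cost of foresight is polynomial in its depth, with exponent $(3-\sqrt5)/2$. The loss does not require machine-dependent processing times or strategies with several resources. Unit jobs with restricted choices already produce all of it, up to constant factors, which we have not tried to optimize.

Our results do not cover general unrelated machines, or weighted jobs on machines of different speeds. In those models a single job can carry out a large threat, so the counting behind Lemma~\ref{lem:key} fails. We also leave open whether weighted jobs can produce a polynomial loss under restricted assignment when the SPE is unique.

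\end{document}
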